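\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The equation of state of a trapped gas beyond the local density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pressure of a homogeneous gas is commonly read from the doubly integrated density of a harmonically trapped cloud. This reading has an error of second order in the trap frequencies, with a coefficient that depends on the interactions. We show that the same \emph{in situ} image determines this coefficient. Combining the line density with the transverse second moment gives the pressure with an error of fourth order, in any non-spherical harmonic trap and with no model of the gas. In a second part we show that mean profiles in $J$ traps give the pressure to order $4J$, and that no model-free analysis of these profiles can do better. The error bounds assume short-range correlations, a condition that we prove for repulsive Bose and Fermi gases below an explicit chemical potential. For a dilute gas in a waveguide with $\hbar\omega_r=k_BT$, the systematic error falls from $7.9\%$ to $0.39\%$.
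\end{abstract}

\section{Introduction}

Many-body theories describe uniform matter, whereas most ultracold samples are held in harmonic traps. A simple link between the two is the relation
\begin{equation}\label{HZ}
P(\mu_z,T)\simeq\frac{m\omega_x\omega_y}{2\pi}\,\overline n(z),\qquad \mu_z=\mu^0-\tfrac12m\omega_z^2z^2,
\end{equation}
between the pressure $P$ of the homogeneous gas and the line density $\overline n(z)=\int n\,\dd x\,\dd y$. It was put forward by Ho and Zhou \cite{HoZhou}, who credit it to E.~Mueller. Nascimb\`ene, Navon, Chevy and Salomon \cite{NNCS} made it a general measurement procedure and applied it to a resonant Fermi gas, a weakly interacting Bose gas and a Mott insulator. Later methods removed the need for a thermometer and for a fit of $\mu^0$ in scale-invariant gases \cite{Ku,Desbuquois}. All of them assume the local density approximation (LDA). The leading corrections to the LDA are gradient terms whose coefficients are response functions of the uniform gas \cite{HK}. They have been calculated for particular systems, such as the mean-field Fermi superfluid \cite{Csordas} and the one-dimensional Bose gas \cite{Riggio}. Subtracting them in this way requires a theory of the very gas that one wants to measure. Second moments of the cloud have served to measure its energy or a trap-averaged pressure \cite{Thomas,SR}, but to our knowledge not to correct the LDA.

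In this paper we remove the leading correction using the image alone. We first derive a replacement for (\ref{HZ}) whose error is of fourth order in the trap frequencies. For an elongated trap we trace it to an exact Maxwell relation, and extend it to any order with several traps. We then prove that the orders obtained are optimal, and close with solvable examples.

\section{Measurement of the pressure beyond the LDA}

\subsection{Gases with short-range correlations}

We fix $\beta=1/k_BT$ and write $\lambda=\sqrt{2\pi\hbar^2\beta/m}$. The Hamiltonian $H$ of the untrapped gas is invariant under translations, rotations and reflections. Several spin states are allowed if they share the chemical potential and the trap. The trap is $V=\frac12\sum_\alpha s_\alpha r_\alpha^2$ with $s_\alpha=m\omega_\alpha^2$, and $\omega$ is its largest frequency. Primes denote derivatives with respect to the chemical potential.

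In a local chemical potential $u(\mathbf r)$, the grand-canonical partition function is $Z[u]=\mathrm{Tr}\,e^{-\beta(H-\int u\hat n)}$. The mean density and its static response functions are
\[
\chi_0=n(\mathbf r_0)=\frac1\beta\frac{\delta\log Z}{\delta u(\mathbf r_0)},\qquad
\chi_k=\frac{\delta^k n(\mathbf r_0)}{\delta u(\mathbf r_1)\cdots\delta u(\mathbf r_k)} .
\]
Each $\chi_k$ is symmetric in its $k+1$ points. Put $b=\mathrm{diag}(\sqrt{s_\alpha})$ and $\boldsymbol\xi=b\,\mathbf r_0$. Seen from $\mathbf r_0$, the field $u=\mu^0-V$ is
\begin{equation}\label{field}
u(\mathbf r_0+\mathbf a)=\mu^0-\tfrac12|\boldsymbol\xi+b\,\mathbf a|^2 .
\end{equation}
We regard $\chi_k$ as a distribution in $\mathbf a_j=\mathbf r_j-\mathbf r_0$ that depends on the parameters $(\boldsymbol\xi,b,\mu^0)$, and we let the $b_\alpha$ take either sign.

We say that the gas is \emph{clustering} up to $\mu^*$ if the following holds for $\mu^0\le\mu^*$, all $\boldsymbol\xi$, and $|b_\alpha|\le b^*$ for some $b^*>0$.
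\begin{itemize}
\item[(C1)] For all $k,p\ge0$ there is a constant $K_{kp}$ such that, in units $\lambda=k_BT=1$,
\[
\int\Big(1+\sum_j|\mathbf a_j|\Big)^p|\chi_k|\,\dd\mathbf a_1\cdots\dd\mathbf a_k\le K_{kp}\,(1+\mu^*-\mu^0+\xi^2)^{-p}.
\]
\item[(C2)] The moments of the $\chi_k$ pass continuously through $b_\alpha=0$, where they are those of the gas that is infinite and translation invariant along $\alpha$. At $b=0$ they are those of the uniform isotropic gas at chemical potential $\mu=\mu^0-\xi^2/2$, with $\chi_0=P'(\mu)$.
\end{itemize}
In words, correlations are short ranged throughout the cloud and die out in its wings. This is the behavior expected of a normal phase at $T>0$ away from transitions, whatever the interaction strength. The appendix proves it for a class of interacting quantum gases.

\subsection{The pressure formula}

An image taken along $y$ provides $\overline n(z)$ and also the transverse second moment
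\[
\overline n_2(z)=\int x^2\,n(x,y,z)\,\dd x\,\dd y .
\]
From these we form two pressures,
\begin{equation}\label{P12}
P_1(z)=\frac{\sqrt{s_xs_y}}{2\pi}\,\overline n(z),\qquad
P_2(z)=-\frac{s_x\sqrt{s_xs_y}}{2\pi s_z}\,\frac1z\frac{\dd\overline n_2}{\dd z}.
\end{equation}
The first is the right-hand side of (\ref{HZ}). Both equal $P(\mu_z)$ within the LDA, and their difference measures its failure.

\begin{theorem}\label{T1}
Let the gas be clustering up to $\mu^*$, and let $\omega_x\ne\omega_z$. Define
\begin{equation}\label{main}
P_\star=P_1+\frac{1}{\omega_x^2-\omega_z^2}\left(\frac{\omega_x^2+\omega_y^2}{2}+\omega_z^2+\frac{\omega_z^2}{2}\,z\frac{\dd}{\dd z}\right)(P_2-P_1).
\end{equation}
Then, for all $z$, all $\mu^0\le\mu^*$ and $m\omega^2\le b^{*2}$,
\begin{equation}\label{bound}
|P_\star(z)-P(\mu_z)|\le B\,\frac{\omega^2}{|\omega_x^2-\omega_z^2|}\;\omega^4 ,
\end{equation}
where $B$ depends only on $m$, $T$, $b^*$ and finitely many of the $K_{kp}$.
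\end{theorem}

Equation (\ref{main}) contains no property of the gas other than $m$. As in \cite{NNCS}, $T$ and $\mu^0$ are needed only to label the data points. If $\omega_x=\omega_z$ the image is circularly symmetric and $P_2=P_1$ identically. In any non-spherical trap this is avoided by the choice of the line of sight.

\subsection{Gradient expansion}

The second-order expansion below is standard \cite{HK,Riggio}. We give the argument because we need control of the remainder and of its derivatives. Define
\[
\kappa(\mu)=\frac16\int a^2\chi_1(\mathbf a)\,\dd\mathbf a\qquad\text{in the uniform gas,}
\]
so that the static density response at wave vector $k$ is $P''-\kappa k^2+\dots$

\begin{lemma}
For a clustering gas, $n(\boldsymbol\xi,b,\mu^0)$ is smooth, and even in each $b_\alpha$. Each of its derivatives decays faster than any power of $1+\mu^*-\mu^0+\xi^2$, uniformly in $b$. With $\mu=\mu^0-V$,
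\begin{equation}\label{grad}
n=P'(\mu)-\kappa(\mu)\nabla^2V+\tfrac12\kappa'(\mu)|\nabla V|^2+O(\omega^4).
\end{equation}
The remainder and each of its derivatives in $(\boldsymbol\xi,\mu^0)$ are bounded by $\omega^4$ times a function with the same decay.
\end{lemma}

\begin{proof}
For any parameter $t$ in (\ref{field}), the chain rule gives $\partial_t\chi_k=\int\chi_{k+1}\,\partial_tu$, and $\partial_tu$ is a polynomial in $(\mathbf a,\boldsymbol\xi,b)$. Every derivative of $n$ is therefore a finite sum of moments of the $\chi_k$ with polynomial coefficients. These decay as stated by (C1), and are continuous through $b_\alpha=0$ by (C2). The reflection $a_\alpha\to-a_\alpha$ changes the sign of $b_\alpha$ and leaves the density at $\mathbf a=0$ unchanged, so $n$ is even in $b_\alpha$.

Taylor's formula at $b=0$ thus has no terms of order one or three, and its remainder has the stated bounds. The second-order term is
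\[
-\frac12\sum_\alpha b_\alpha^2\int a_\alpha^2\,\chi_1+\frac12\sum_{\alpha,\gamma}b_\alpha\xi_\alpha\,b_\gamma\xi_\gamma\iint a_{1\alpha}a_{2\gamma}\,\chi_2 .
\]
By isotropy the first integral is $2\kappa$ and the second is $\frac13\delta_{\alpha\gamma}\iint\mathbf a_1\cdot\mathbf a_2\,\chi_2$. Write $2\,\mathbf a_1\cdot\mathbf a_2=a_1^2+a_2^2-|\mathbf a_1-\mathbf a_2|^2$. The function $\chi_2$ is translation invariant and symmetric in its three points, and $\int\chi_2\,\dd\mathbf a_2=\chi_1'$. Each of the three squares therefore integrates to $6\kappa'$, and the second integral is $\delta_{\alpha\gamma}\kappa'$. Since $\sum b_\alpha^2=\nabla^2V$ and $b_\alpha\xi_\alpha=\partial_\alpha V$, we obtain (\ref{grad}).
\end{proof}

\subsection{Cancellation of the gradient correction}

We now prove Theorem \ref{T1}. In the variables $\boldsymbol\xi$, the definitions (\ref{P12}) read
\[
P_1=\int n\,\frac{\dd\xi_x\dd\xi_y}{2\pi},\qquad P_2=-\frac1{\xi_z}\frac{\partial q}{\partial\xi_z},\qquad q=\int\xi_x^2\,n\,\frac{\dd\xi_x\dd\xi_y}{2\pi}.
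\]
Set $w=(\xi_x^2+\xi_y^2)/2$, so that $\mu=\mu_z-w$ and $|\nabla V|^2=\sum s_\alpha\xi_\alpha^2$. The angular averages at fixed $w$ are
\[
\langle\xi_x^2\rangle=\langle\xi_y^2\rangle=w,\qquad\langle\xi_x^4\rangle=\tfrac32w^2,\qquad\langle\xi_x^2\xi_y^2\rangle=\tfrac12w^2 .
\]
Let $If(\mu)=\int_{-\infty}^\mu f$, so that $\int_0^\infty w^jf(\mu_z-w)\,\dd w=j!\,I^{j+1}f(\mu_z)$. With $S=s_x+s_y+s_z$, integration of (\ref{grad}) gives
\begin{align*}
P_1&=IP'-S\,I\kappa+\tfrac12(s_x+s_y)I^2\kappa'+\tfrac12s_z\xi_z^2\,I\kappa'+O(\omega^4),\\
q&=I^2P'-S\,I^2\kappa+\tfrac12(3s_x+s_y)I^3\kappa'+\tfrac12s_z\xi_z^2\,I^2\kappa'+O(\omega^4),
\end{align*}
all functions being taken at $\mu_z$. In terms of $G=I\kappa$,
\begin{align}
P_1&=P-\left[\tfrac12(s_x+s_y)+s_z\right]G+\tfrac12s_z\xi_z^2G'+O(\omega^4),\label{P1}\\
q&=IP+\left[\tfrac12(s_x-s_y)-s_z\right]IG+\tfrac12s_z\xi_z^2G+O(\omega^4).\label{q}
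\end{align}
The operator $-\xi_z^{-1}\partial_{\xi_z}$ acts as $\partial_\mu$ on functions of $\mu_z$, and sends $\xi_z^2$ to $-2$. Hence
\begin{equation}\label{P2}
P_2=P+\left[\tfrac12(s_x-s_y)-2s_z\right]G+\tfrac12s_z\xi_z^2G'+O(\omega^4).
\end{equation}
The division by $\xi_z$ does not spoil the remainder. Indeed, the remainder $\rho$ in (\ref{q}) is even in $\xi_z$. Both $\xi_z^{-1}\partial_{\xi_z}\rho$ and its image under $\xi_z\partial_{\xi_z}$ are thus bounded by $2\sup|\partial_{\xi_z}^2\rho|=O(\omega^4)$.

Subtracting (\ref{P1}) from (\ref{P2}) leaves
\begin{equation}\label{diff}
P_2-P_1=(s_x-s_z)\,G(\mu_z)+O(\omega^4),
\end{equation}
and this estimate survives the action of $z\,\dd/\dd z=\xi_z\partial_{\xi_z}$. Since $z\,\dd G/\dd z=-\xi_z^2G'$, equation (\ref{P1}) can be written
\[
P=P_1+\left[\tfrac12(s_x+s_y)+s_z+\tfrac12s_z\,z\frac{\dd}{\dd z}\right]G+O(\omega^4).
\]
Inserting $G$ from (\ref{diff}) gives (\ref{main}). The remainder in (\ref{diff}) is multiplied by at most a constant times $\omega^2/|\omega_x^2-\omega_z^2|$, which is at least $1$. This proves (\ref{bound}). \qed

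\medskip
Equation (\ref{diff}) is also a measurement in its own right. It yields the gradient coefficient $\kappa=G'$ of the uniform gas without any probe at finite wave vector.

\section{Thermodynamics of a gas in a waveguide}

\subsection{An exact Maxwell relation}

Let $s_x=s_y=s=m\omega_r^2$ and $\omega_z\to0$. The axial coordinate then simply scans the chemical potential $\mu$ of a uniform waveguide, and
\[
P_1=\frac{s}{2\pi}\,\overline n,\qquad P_\star=P_2=\frac{s^2}{2\pi}\frac{\partial\overline n_2}{\partial\mu}.
\]
By (\ref{q}) the result can be stated without any derivative:
\begin{equation}\label{integrated}
\frac{m^2\omega_r^4}{2\pi}\,\overline n_2(z)=\int_{-\infty}^{\mu_z}P(\mu)\,\dd\mu+O(\omega_r^4)+O(\omega_z^2).
\end{equation}

The cancellation has an exact origin. For a waveguide of length $L$ with periodic ends, the grand potential obeys $\partial_\mu\Omega=-L\overline n$ and $\partial_s\Omega=L\overline n_2$. Therefore $\partial_s\overline n=-\partial_\mu\overline n_2$, that is,
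\begin{equation}\label{Maxwell}
P_2=P_1-s\,\frac{\partial P_1}{\partial s}.
\end{equation}
This holds for any interaction, in any phase and at any trap strength. For an infinite clustering waveguide it follows in the same way from the symmetry of $\chi_1$. One image thus gives both the value and the slope of the curve $P_1(s)$, and $P_2$ is the intercept of its tangent at $s=0$.

The cancellation is not tied to the harmonic shape. The second-order term of (\ref{grad}) is the functional derivative of $-\frac12\int\kappa(u)|\nabla u|^2$. In two dimensions this integral is invariant under dilations, as in Derrick's scaling argument \cite{Derrick}. That term therefore drops out of the virial $\int n\,\mathbf r\cdot\nabla V\,\dd x\,\dd y$ for any smooth confining transverse potential.

\subsection{Higher orders from several traps}

\begin{theorem}\label{T2}
Let the gas be clustering up to $\mu^*$. Consider $J$ traps obtained from a given one by multiplying all the $s_\alpha$ by $t_k=t\sigma_k$, with fixed distinct $\sigma_k>0$. As $t\to0$, the mean profiles in these traps determine $P(\mu)$, for $\mu\le\mu^*$, with an error $O(t^{2J})=O(\omega^{4J})$. For waveguides the estimate is
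\begin{equation}\label{Hermite}
\sum_{k=1}^J\prod_{j\ne k}\left(\frac{\sigma_j}{\sigma_j-\sigma_k}\right)^2\left[P_2(t_k)+2P_1(t_k)\sum_{j\ne k}\frac{\sigma_k}{\sigma_k-\sigma_j}\right].
\end{equation}
For three-dimensional traps, including spherical ones, it uses the atom number $N$ and the potential energy $E_{\rm pot}=\int Vn$ as functions of $\mu^0$.
\end{theorem}

\begin{proof}
Consider waveguides first. By the lemma, $P_1$ is a smooth even function of $\sqrt t$ and equals $P$ at $t=0$. It is thus a polynomial in $t$ of degree $2J-1$ plus a remainder $\rho$, with $\rho$ and $t\partial_t\rho$ both $O(t^{2J})$. By (\ref{Maxwell}), expression (\ref{Hermite}) is the value at zero of the Hermite interpolant built on the values and slopes of $P_1$ at the $t_k$. It is exact on polynomials of degree $2J-1$ and its coefficients do not depend on $t$. Only $\rho$ contributes to the error.

For a three-dimensional trap put $c=(2\pi)^{-3/2}\sqrt{s_xs_ys_z}$ and
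\[
F(\mu^0,t)=cN=(2\pi)^{-3/2}\int n\,\dd\boldsymbol\xi .
\]
This is again smooth and even in $\sqrt t$. The Maxwell relation $t\partial_tN=-\partial_{\mu^0}E_{\rm pot}$ gives its slope, $t\partial_tF=\frac32F-c\,\partial_{\mu^0}E_{\rm pot}$. The same interpolation yields $F(\cdot,0)$ with an error $O(t^{2J})$. Now $F(\cdot,0)=I^{1/2}P$, where $I^{1/2}f(\mu)=\int_0^\infty f(\mu-w)\,\dd w/\sqrt{\pi w}$, so that $P=I^{1/2}\partial_\mu F(\cdot,0)$. The $\mu$ derivative of the error is $O(t^{2J})$ and decays rapidly as $\mu\to-\infty$. This last step therefore preserves the order.
\end{proof}

For example, two waveguides of stiffness $s$ and $2s$ give
\[
P=4P_2(s)-8P_1(s)+P_2(2s)+4P_1(2s)+O(\omega_r^8).
\]
A Richardson extrapolation of (\ref{HZ}) from $J$ traps reaches only the order $\omega^{2J}$.

\section{The best accuracy allowed by mean profiles}

Our formulas use only two moments of the profile. We now show that the full three-dimensional profile, even known at every chemical potential, cannot raise the order.

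\begin{theorem}\label{T3}
Take any $J$ harmonic traps or waveguides with frequencies at most $\omega$, and let $S_k=s_x+s_y+s_z$ for the $k$th one. Fix two lengths $\ell_1>\ell_2>0$. There are two clustering gases, with constants $K_{kp}$ independent of the traps, such that:
\begin{itemize}
\item[(i)] in each of the traps, their mean densities coincide at every point and for every $\mu^0$;
\item[(ii)] at every $\mu$, their pressures satisfy
\[
\frac{P_+-P_-}{(P_++P_-)/2}=\prod_{k=1}^J\left[\frac{\beta(\ell_1^2-\ell_2^2)S_k}{6}\right]^2\left(1+O(\omega^2)\right).
\]
\end{itemize}
\end{theorem}

Any rule based on these profiles, linear or not, returns the same number for the two gases. It is therefore wrong by an amount of order $\omega^{4J}$ for one of them. The orders in Theorems \ref{T1} and \ref{T2} are thus optimal among clustering gases. The theorem does not constrain methods that use fluctuations or prior knowledge of the interaction.

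\begin{proof}
We use ideal classical mixtures of molecules. A molecule consists of $2J$ dumbbells with a common center $\mathbf X$ and independent uniform orientations $\mathbf e$. A dumbbell of type $i=1,2$ has its two atoms at $\mathbf X\pm\ell_i\mathbf e$, and its Boltzmann factor is
\[
B_i(\mathbf X)=\left\langle e^{\beta u(\mathbf X+\ell_i\mathbf e)+\beta u(\mathbf X-\ell_i\mathbf e)}\right\rangle_{\mathbf e}.
\]
Give a weight $w_j>0$ to the species with $j$ dumbbells of type 1, and let $f(\tau)=\sum_{j=0}^{2J}w_j\tau^j$. Then
\[
\log Z[u]=\int\frac{\dd\mathbf X}{\lambda^3}\,B_2^{2J}\,f(B_1/B_2),\qquad P=\frac{k_BT}{\lambda^3}\,e^{4J\beta\mu}f(1).
\]
Each $\chi_k$ is supported in $|\mathbf a_j|\le2\ell_1$. Its mass is at most a constant times the maximum of $e^{\beta u}$ over that ball, and its moments are continuous in all parameters. So (C1) and (C2) hold, uniformly for bounded $w_j$.

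In a harmonic trap, $V(\mathbf X+\mathbf a)+V(\mathbf X-\mathbf a)=2V(\mathbf X)+2V(\mathbf a)$. In the $k$th trap the ratio $B_1/B_2$ is therefore a number independent of $\mathbf X$ and $\mu^0$:
\[
\tau_k=\frac{\langle e^{-2\beta V(\ell_1\mathbf e)}\rangle}{\langle e^{-2\beta V(\ell_2\mathbf e)}\rangle}=1-\frac\beta3(\ell_1^2-\ell_2^2)S_k+O(\omega^4),\qquad0<\tau_k\le1 .
\]
The density is the first variation of $\log Z$, so it depends on $f$ only through $f$ and $\dd f/\dd\tau$ at $\tau_k$. Choose
\[
f_\pm(\tau)=(1+\tau)^{2J}\pm\frac12\prod_{k=1}^J(\tau-\tau_k)^2 .
\]
Since $0<\tau_k\le1$, the weights $w_j$ lie between $\frac12$ and $\frac32$ times $\binom{2J}{j}$. The two polynomials have the same value and slope at each $\tau_k$, which proves (i). The relative difference of $f_\pm(1)$ is $\prod_k[(1-\tau_k)/2]^2$, which proves (ii).
\end{proof}

\section{Application to Bose and Fermi gases}

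\subsection{Ideal gases}

For an ideal gas with $\mu<0$ the pressure is $P=\sum_{l\ge1}p_l$, with $p_l=(\pm1)^{l-1}k_BTe^{l\beta\mu}/\lambda^3l^{5/2}$. In a waveguide, the transverse partition function of the $l$th term is $(2\sinh\theta_l)^{-2}$, where $\theta_l=l\beta\hbar\omega_r/2$. With (\ref{Maxwell}) this gives exactly
\begin{align*}
P_1&=\sum_lp_l\,\frac{\theta_l^2}{\sinh^2\theta_l}=P-\frac{(\hbar\omega_r)^2}{12}\,\partial_\mu^2P+\dots,\\
P_2&=\sum_lp_l\,\frac{\theta_l^3\cosh\theta_l}{\sinh^3\theta_l}=P-\frac{(\hbar\omega_r)^4}{240}\,\partial_\mu^4P+\dots
\end{align*}
In the dilute limit only $l=1$ contributes, and the relative errors are:
\begin{center}
\begin{tabular}{c|ccc}
$\hbar\omega_r/k_BT$ & $0.5$ & $1$ & $2$\\\hline
equation (\ref{HZ}) & $-2.1\%$ & $-7.9\%$ & $-28\%$\\
equation (\ref{main}) & $-0.026\%$ & $-0.39\%$ & $-4.9\%$
\end{tabular}
\end{center}
An accuracy of $1\%$ requires $\hbar\omega_r\lesssim0.35\,k_BT$ with (\ref{HZ}), and $\hbar\omega_r\lesssim1.3\,k_BT$ with (\ref{main}).

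\subsection{Fermi gas with resonant interactions}

The correction that is removed depends on the interactions. We illustrate this with the unitary gas to second order in the fugacity, assuming that (\ref{grad}) holds at that order. Here
\[
P=\frac{2k_BT}{\lambda^3}\left[e^{\beta\mu}+\left(-\frac1{4\sqrt2}+\frac1{\sqrt2}\right)e^{2\beta\mu}+\dots\right],
\]
where the two terms in parentheses come from Fermi statistics and from interactions.

In a spherical trap, (\ref{grad}) multiplies a contribution $p\propto e^{l\beta\mu}$ to $\log Z$ by $1-3sG_p/2p$, where $G_p$ is the corresponding part of $G$. Let $\epsilon=\beta\hbar\omega$. The exact two-body spectrum \cite{Busch,Liu} multiplies the interaction term by
\[
\left[\frac{\epsilon/2}{\sinh(\epsilon/2)}\right]^3\frac1{\cosh(\epsilon/2)}=1-\frac{\epsilon^2}4+\dots
\]
Hence $sG_p/p=\epsilon^2/6$ for this term, against $l^2\epsilon^2/12$ for the ideal terms. The function $G$ is a property of the uniform gas, so in a waveguide, with $\epsilon=\beta\hbar\omega_r$,
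\[
P_1-P\simeq-sG=-\frac{2k_BT}{\lambda^3}\,\frac{\epsilon^2}{12}\left(e^{\beta\mu}+\frac{e^{2\beta\mu}}{\sqrt2}+\dots\right).
\]
The $e^{2\beta\mu}$ term has the opposite sign to that of the ideal Fermi gas. Subtracting the ideal-gas correction would make this term worse, whereas (\ref{main}) removes it.

\subsection{Limits of the method}

The error bounds do not cover clouds that contain a phase boundary or a superfluid core, and we have not proved clustering for the unitary gas. The identity (\ref{Maxwell}) remains valid in these cases. It shows that a term $As^\nu$ in $P_1-P$ becomes $(1-\nu)As^\nu$ in $P_2-P$.

The theorems concern the systematic error for grand-canonical mean profiles. At fixed atom number one expects a further correction of order $1/N\propto\omega_x\omega_y\omega_z$, which vanishes in the waveguide limit. The derivatives in (\ref{main}) amplify noise, so the integrated form (\ref{integrated}) is preferable for noisy data. Finally, a centered blur of variance $\sigma^2$ along $x$ changes $\overline n_2$ into $\overline n_2+\sigma^2\overline n$ and must be subtracted. For a dilute gas, $\sigma^2$ has to be known to better than $\lambda^2/24\pi$. The gain is therefore largest for small, tightly confined samples imaged with high resolution, for instance by matter-wave magnification \cite{Asteria}.

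\section*{Summary and concluding remarks}

The image used in \cite{NNCS} to measure the pressure also contains the leading correction to that measurement. For a gas with short-range correlations, equation (\ref{main}) lowers the systematic error from second to fourth order in the trap frequencies and needs no additional data. The same analysis gives the gradient coefficient of the uniform gas. Each further trap gains four orders, and this is the most that mean profiles allow. A natural next step is to treat clouds with a superfluid core, where non-analytic terms in the trap frequency are expected.

\section*{Appendix: validity of the clustering condition}

\begin{proposition}
Consider bosons or fermions with $g$ spin states. Let the pair potential $v\ge0$ be spin independent, radial, integrable and of finite range $R$. The gas is clustering up to any $\mu^*$ such that
\begin{equation}\label{cond}
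\mu^*<-\frac{g\,\zeta(3/2)}{\lambda^3}\int v\,\dd\mathbf r .
\end{equation}
\end{proposition}

For weak interactions this includes fugacities close to $1$, and hence the normal Bose gas up to the vicinity of condensation.

\begin{proof}
We use Ginibre's loop representation \cite{Ginibre} in the form given by Ueltschi \cite{Ueltschi}, whose convergence criterion is (\ref{cond}). A loop $\gamma$ is a closed Brownian path of duration $l\beta$, with $l\ge1$. One has
\[
Z[u]=\sum_n\frac1{n!}\int\dd\nu_u(\gamma_1)\cdots\dd\nu_u(\gamma_n)\prod_{i<j}(1+h_{ij}),\qquad h_{ij}=e^{-W(\gamma_i,\gamma_j)}-1,
\]
\[
\dd\nu_u(\gamma)=\frac{g(\pm1)^{l-1}}{l}\,\dd\mathbf r\;\dd\mathcal W^{\,l\beta}_{\mathbf r\mathbf r}(\gamma)\,\exp\Big(\int_0^{l\beta}u(\gamma(t))\,\dd t-W_0(\gamma)\Big).
\]
The bridge measure $\mathcal W^{\,l\beta}_{\mathbf r\mathbf r}$ has mass $l^{-3/2}\lambda^{-3}$. The self-interaction $W_0$ is nonnegative. The mutual interaction $W\ge0$ is the integral of $v$ over pairs of times that are equal modulo $\beta$. Integrating $W$ over the translations of one loop gives $\beta ll'\int v$.

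We need Theorem 1 of \cite{Ueltschi}. Suppose that $|1+h|\le1$ and that a function $A\ge0$ satisfies $\int e^A\dd|\nu|<\infty$ and
\begin{equation}\label{KP}
\int|h(\gamma,\gamma')|\,e^{A(\gamma')}\,\dd|\nu|(\gamma')\le A(\gamma).
\end{equation}
Let $n!\,\varphi_n$ be the sum of $\prod h_{ij}$ over connected graphs on $n$ vertices, with $\varphi_1=1$. Then $\log Z=\sum_n\int\varphi_n\,\dd\nu^{\otimes n}$ converges absolutely, and
\begin{equation}\label{rooted}
\sum_{n\ge1}n\int|\varphi_n(\gamma_1,\dots,\gamma_n)|\,\dd|\nu|(\gamma_2)\cdots\dd|\nu|(\gamma_n)\le e^{A(\gamma_1)} .
\end{equation}

Let $\nu_*$ be the measure for $u\equiv\mu^*$. It dominates $\nu_u$ in absolute value for all the fields (\ref{field}). By (\ref{cond}) we can choose $\alpha$ with $g\beta\zeta(3/2)\lambda^{-3}\int v<\alpha<-\beta\mu^*$. Take $A=\alpha l$, and weight each loop by $e^{\delta(l+d+R)}$, where $d$ is its diameter and lengths are in units of $\lambda$. Since $|h|\le W$, the left side of (\ref{KP}) for the weighted measure is at most
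\[
l\;\frac{g\beta\int v}{\lambda^3}\sum_{l'\ge1}\frac{e^{(\beta\mu^*+\alpha)l'}}{l'^{\,3/2}}\;\mathbb E\,e^{\delta(l'+d'+R)} ,
\]
where $\mathbb E$ averages over a normalized bridge. The diameter of a bridge scales as $\sqrt{l'}$ and has Gaussian tails, so $\mathbb E\,e^{\delta d'}\le c\,e^{c\delta^2l'}$ for a constant $c$. By dominated convergence, (\ref{KP}) holds for some $\delta>0$. The bound (\ref{rooted}) then holds for the weighted measure in every box, and in all space by monotone convergence.

Now differentiate the series for $\log Z$ with respect to $u(\mathbf r_0)$. The series is invariant under a common shift of imaginary time, so we may let $\gamma_1$ start at $\mathbf r_0$, at the cost of a factor $l_1\beta$. Taking $\mathbf r_0$ as the origin, we get
\begin{equation}\label{rep}
\chi_k=\int\dd M(\Gamma)\,\exp\Big(\int[u(\mathbf r_0+\mathbf a)-\mu^*]\,\rho_\Gamma(\dd\mathbf a)\Big)\,\rho_\Gamma^{\otimes k}.
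\end{equation}
Here $\Gamma=(\gamma_1,\dots,\gamma_n)$, and $\rho_\Gamma$ is the time that its loops spend at each point. The signed measure $M=\sum_nn\,l_1\varphi_n\,\nu_*^{\otimes n}$, with $\gamma_1$ pinned at the origin, does not depend on $u$.

The measure $\rho_\Gamma$ has mass $\beta\Lambda$, where $\Lambda=\sum l_i$. The function $\varphi_n$ vanishes unless the loops are linked by distances of at most $R$. Hence $\rho_\Gamma$ is supported in a ball of radius $D=\sum(d_i+R)$. By (\ref{rooted}),
\begin{equation}\label{moment}
\int e^{\delta(\Lambda+D)}\,\dd|M|\le\frac g{\lambda^3}\sum_{l\ge1}\frac{e^{(\beta\mu^*+\alpha)l}}{l^{3/2}}\,\mathbb E\,e^{\delta(l+d+R)}<\infty .
\end{equation}

The exponential in (\ref{rep}) is at most $e^{-\beta(\mu^*-\mu^0)}$. If $b^*D\le\xi/2$, it carries a further factor of at most $e^{-\beta\xi^2/8}$. If $b^*D>\xi/2$, then $e^{-\delta D/2}\le e^{-\delta\xi/4b^*}$. The powers of $\Lambda$ and $D$ in the moments of $\chi_k$ are absorbed by $e^{\delta(\Lambda+D)/2}$. With (\ref{moment}), this proves (C1).

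Dominated convergence in (\ref{rep}) gives continuity in $(\boldsymbol\xi,b,\mu^0)$, including through $b_\alpha=0$. There, (\ref{rep}) is the limit of the same absolutely convergent series in large boxes, and it has the symmetries of $H$ and $u$. At $b=0$ and $k=0$ it is the term-by-term derivative of the series for the pressure. This proves (C2).
\end{proof}

\end{document}
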